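# Factoring diffeomorphisms into optimal transport maps without Nash–Moser

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed connected Riemannian manifold that immerses in $\mathbb R^N$. Using the Nash–Moser theorem, Abdelgalil and Georgiou proved that every diffeomorphism of $M$ near the identity is a composition of $N^2+5N+2$ optimal transport maps. We give a short proof that uses only the ordinary implicit function theorem and linear elliptic theory. It also lowers the number of factors to $8N-1$.

## 1. Introduction

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\ge1$. We write $\mathrm{Diff}_0(M)$ for the identity component of its diffeomorphism group in the $C^\infty$ topology. For a vector field $X$, let $\exp X$ be the map $x\mapsto\exp_xX(x)$. Put
$$c(x,y)=\tfrac12\operatorname{dist}(x,y)^2,\qquad T_\phi=\exp\nabla\phi .$$
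A function $\phi$ is *$c$-convex* if $\phi(x)=\sup_y\,(-\chi(y)-c(x,y))$ for some function $\chi$. The optimal mass transport maps are the maps $T_\phi$ with $\phi$ $c$-convex [11]. We call such a map an *optimal diffeomorphism* if $\phi$ is smooth and $T_\phi$ is a diffeomorphism.

**Theorem.** *Suppose that $M$ admits a smooth immersion into $\mathbb R^N$. Then the identity has an open neighborhood $\mathcal O\subset\mathrm{Diff}_0(M)$ in which every element is a composition of $8N-1$ optimal diffeomorphisms.*

The symmetric neighborhood $\mathcal O\cap\mathcal O^{-1}$ generates the connected group $\mathrm{Diff}_0(M)$. So every element of that group is a finite composition of optimal diffeomorphisms.

**Previous work.** Ballantine [4] showed that a real matrix of positive determinant is a product of five symmetric positive definite matrices. Abdelgalil and Georgiou showed in [2] that optimal diffeomorphisms generate a dense subgroup of $\mathrm{Diff}_0(M)$. In [1, Theorem 1] they proved the theorem above with $N^2+5N+2$ factors, which exceeds $8N-1$ for every $N$. To our knowledge theirs is the only previous proof.

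Their unknowns are the potentials. They differentiate $(\phi_1,\dots,\phi_m)\mapsto T_{\phi_1}\circ\dots\circ T_{\phi_m}$ by means of the Hamilton–Jacobi equation. They then construct a tame family of right inverses, using elliptic theory and a Lie bracket decomposition from [2]. Because composition loses derivatives, they conclude with the Nash–Moser theorem [9].

**What is new.** We take the *partial compositions* as the unknowns. Two consecutive ones differ by optimal maps as soon as a certain pulled-back one-form $\theta$ is exact. This is a differential condition in which no unknown is composed with another. Since $d$ commutes with pullback, $d\theta$ contains no more derivatives of the unknowns than $\theta$ does, and this lets us write an equation that loses no derivatives.

The proof therefore needs just one linearization, at one point. It dispenses with the Nash–Moser theorem, tame estimates, the Hamilton–Jacobi computation and the bracket decomposition. No result of [1] or [2] is used.

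**Borrowed ideas.** From [1, 2] we keep the idea of perturbing around small polynomials of degree at most three in the coordinates of an immersion. Lemma 4 is our counterpart of the ellipticity proposition in [1], and its count $2N-1$ is familiar from real phase retrieval [3]. The symplectic view of optimal maps behind Lemma 3 is well known [10]. Applying $1+\delta d$ in equation (3) is in the spirit of Günther's proof of Nash's embedding theorem [8]. The substitution $U=L^*w$ in Lemma 1 is a standard device; see, for example, [7].

**Conventions.** We use $g$ to identify vector fields with one-forms, and Hessians with symmetric endomorphisms. A star on a linear operator denotes its formal $L^2$ adjoint. We write $\delta=d^*$, so $\delta=-\operatorname{div}$ on one-forms. The operator $1+\delta d$ is injective on smooth forms, because $\langle(1+\delta d)w,w\rangle_{L^2}=\|w\|^2+\|dw\|^2$. Likewise $1+d\delta$ is injective. We fix a Hölder exponent $\alpha\in(0,1)$.

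## 2. The implicit function theorem

Call a linear differential operator with smooth coefficients *strongly injective* if it is injective on smooth sections and its principal symbol is injective at every covector $\xi\ne0$. We use two textbook facts about linear elliptic systems; see [5, Appendix] and [6].

**(E1) Fredholm alternative.** If $D$ is strongly injective of order $k$, then $D^*D:C^{2k,\alpha}\to C^{0,\alpha}$ is an isomorphism. Indeed, $D^*D$ is elliptic and formally self-adjoint, and has the same kernel as $D$.

**(E2) Schauder regularity.** Let $w\in C^{4,\alpha}$ solve a square elliptic system $\sum_{|\nu|=4}a_\nu\partial^\nu w=f$ on an open subset of $\mathbb R^n$. If $a_\nu$ and $f$ are locally $C^{l,\alpha}$, then $w$ is locally $C^{l+4,\alpha}$.

**Lemma 1.** *Let $P(U,Y)$ be a quasilinear second-order operator, defined on $C^1$-small sections $U,Y$ of vector bundles over $M$. That is, in local coordinates $P$ is affine in the second derivatives of $(U,Y)$, with coefficients that are smooth functions of $x,U,Y,\partial U,\partial Y$. Suppose that $P(0,0)=0$. Let $L$ be the linearization in $U$ at $(0,0)$, and suppose that $L^*$ is strongly injective of order two.*

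*Then for every smooth $Y$ that is small enough in $C^{2,\alpha}$, the equation $P(U,Y)=0$ has a smooth solution $U$. This solution tends to $0$ in $C^{2,\alpha}$ as $Y$ does.*

*Proof.* Multiplication, and left composition with a fixed smooth function, are smooth operations on Hölder spaces. So $(w,Y)\mapsto P(L^*w,Y)$ is a smooth map from a neighborhood of $0$ in $C^{4,\alpha}\times C^{2,\alpha}$ to $C^{0,\alpha}$. Its derivative in $w$ at the origin is $LL^*$, which is invertible by (E1). The Banach space implicit function theorem gives a solution $w\in C^{4,\alpha}$ of $P(L^*w,Y)=0$ that tends to $0$ with $Y$.

Now let $Y$ be smooth. Locally the equation reads $\sum_{|\nu|=4}a_\nu\partial^\nu w=f$, where $a_\nu$ and $f$ are smooth functions of $x$ and of the derivatives of $w$ of order at most three. For small $Y$ the $a_\nu$ are uniformly close to the leading coefficients of $LL^*$, so the system is elliptic. If $w\in C^{k,\alpha}$ with $k\ge4$, then $a_\nu,f\in C^{k-3,\alpha}$, and (E2) gives $w\in C^{k+1,\alpha}$. Hence $w$ is smooth, and we take $U=L^*w$. ∎

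## 3. Optimal maps and exact one-forms

When $\operatorname{dist}(x,y)$ is less than the injectivity radius, $c$ is smooth and
$$\nabla_xc(x,y)=-\exp_x^{-1}y,\qquad \operatorname{Hess}_xc(x,y)=I+O(\operatorname{dist}(x,y)^2).\tag{1}$$
For the second formula, use normal coordinates centered at $y$. There $c=|x|^2/2$, the metric is $I+O(|x|^2)$, and the Christoffel symbols are $O(|x|)$.

The next lemma is standard (compare [12, Theorem 13.5]). We prove it for completeness.

**Lemma 2.** *There is $R>0$, less than the injectivity radius, such that $T_\phi$ and $T_\phi^{-1}$ are optimal diffeomorphisms whenever $\phi$ is smooth and $\|\nabla\phi\|_{C^1}<R$.*

*Proof.* Choose $\rho>0$ below the injectivity and convexity radii, so small that $\operatorname{Hess}_xc\ge I/2$ when $\operatorname{dist}(x,y)\le\rho$. Take $R<\min(\rho,1/2)$ so small that $T=T_\phi$ is a diffeomorphism and $\max\phi-\min\phi<\rho^2/2$.

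Fix $y$ and consider the function $x\mapsto\phi(x)+c(x,y)$. Outside the ball $B(y,\rho)$ it exceeds its value at $y$. Inside the ball it is strictly convex, and by (1) it has the critical point $T^{-1}y$. That point is therefore its global minimum. So the smooth function $\chi(y)=-\phi(T^{-1}y)-c(T^{-1}y,y)$ satisfies
$$\phi(x)+\chi(y)+c(x,y)\ge0,\quad\text{with equality when }y=Tx .$$
Thus $\phi$ and $\chi$ are $c$-convex. Differentiating in $y$ at the points of equality gives $T^{-1}=T_\chi$. ∎

Fix a smooth $\psi$ with $\|\nabla\psi\|_{C^1}<R$, and let $S=T_\psi$. For $(x,y)$ near the diagonal of $M\times M$, put
$$\Lambda(x,y)=\exp_x^{-1}(Sy)-\nabla\psi(x)=-\nabla_x\big[\psi(x)+c(x,Sy)\big]\in T_xM .$$
Define a one-form near the diagonal by $\lambda_{(x,y)}(v,v')=\langle\Lambda(x,y),v\rangle$. For small vector fields $X,X'$, pull it back to $M$:
$$\theta_\psi(X,X')=(\exp X,\exp X')^*\lambda .$$
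Finally, define the symmetric endomorphism field
$$b_\psi(x)=\operatorname{Hess}\psi(x)+\operatorname{Hess}_xc(x,y)\big|_{y=Sx}.\tag{2}$$

**Lemma 3.**

*(a) If $X,X'$ are smooth and small enough in $C^1$, and $\theta_\psi(X,X')$ is exact, then $\exp X'=S^{-1}\circ T\circ\exp X$ for an optimal diffeomorphism $T$.*

*(b) The values of both $\theta_\psi$ and $d\theta_\psi$ at $x$ are smooth functions of $x$ and of the values and first derivatives of $X,X'$ at $x$.*

*(c) $\theta_\psi(0,0)=0$, and the linearization of $\theta_\psi$ at $(0,0)$ is $(X,X')\mapsto b_\psi(X'-X)$.*

*Proof.* Write $A=\exp X$ and $B=\exp X'$.

(a) Let $\theta_\psi=df$, and put $T=S\circ B\circ A^{-1}$. Pulling the identity $(A,B)^*\lambda=df$ back by $A^{-1}$ gives
$$\exp_x^{-1}(Tx)-\nabla\psi(x)=\nabla(f\circ A^{-1})(x).$$
So $T=T_\phi$ with $\phi=\psi+f\circ A^{-1}$. Since $T$ is $C^1$-close to $S$, the same identity shows that $\nabla\phi$ is $C^1$-close to $\nabla\psi$. Hence Lemma 2 applies to $\phi$.

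(b) Both $\theta_\psi=(A,B)^*\lambda$ and $d\theta_\psi=(A,B)^*d\lambda$ are pullbacks of fixed smooth forms.

(c) The field $\Lambda$ vanishes on the diagonal. Its derivative in $x$ there is $-b_\psi$, so its derivative in $y$ there is $b_\psi$. Hence
$$\theta_\psi(tX,tX')(v)=\big\langle\Lambda(\exp tX,\exp tX'),\,d(\exp tX)v\big\rangle=t\,\langle b_\psi(X'-X),v\rangle+O(t^2).\qquad∎$$

## 4. Choosing the fixed potentials

Let $m=4N-1$.

**Lemma 4.** *There are smooth functions $\psi_0=0,\psi_1,\dots,\psi_m$ with $\|\nabla\psi_i\|_{C^1}<R$ such that the fields $b_i=b_{\psi_i}$ are invertible and the operator*
$$DZ=\big(\operatorname{div}(b_i^{-1}Z)\big)_{0\le i\le m}$$
*on vector fields is strongly injective.*

*Proof.* Let $(\beta_1,\dots,\beta_N)$ be an immersion, and put $u_j=\sum_{k=1}^Nj^{k-1}\beta_k$. For a tangent vector $z\neq0$, the number $du_j(z)$ is a nonzero polynomial in $j$ of degree less than $N$. So it vanishes for at most $N-1$ values of $j$.

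Let $p_1,\dots,p_m$ be the functions
$$u_j\ \ (1\le j\le N),\qquad u_j^2\ \ (1\le j\le 2N-1),\qquad u_j^3\ \ (1\le j\le N).$$
We first show that $D_0Z=\big(\operatorname{div}((\operatorname{Hess}p_i)Z)\big)_{1\le i\le m}$ is strongly injective. Up to a constant factor, its symbol is $z\mapsto(\langle(\operatorname{Hess}p_i)z,\xi\rangle)_i$.

Fix $x\in M$ and put $v_j=u_j-u_j(x)$. By the Vandermonde determinant, every $u_j$ is a linear combination of $u_1,\dots,u_N$. So, up to additive constants, $v_j^2$ for $j\le2N-1$ and $v_j^3$ for $j\le N$ are linear combinations of the $p_i$. We have
$$\operatorname{Hess}v^k=k(k-1)v^{k-2}\,dv\otimes dv+kv^{k-1}\operatorname{Hess}v .$$
Since $v_j(x)=0$, it follows that at the point $x$
$$\langle(\operatorname{Hess}v_j^2)z,\xi\rangle=2\,du_j(z)\,du_j(\xi),\qquad \operatorname{div}\big((\operatorname{Hess}v_j^3)Z\big)=6\,|du_j|^2\,du_j(Z).$$
If $z,\xi\ne0$, the first expression vanishes for at most $2N-2$ values of $j$. So the symbol of $D_0$ is injective. If $D_0Z=0$, the second expression gives $du_j(Z(x))=0$ for $j=1,\dots,N$, and so $Z(x)=0$. Thus $D_0$ is strongly injective.

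Now take $\psi_i=\varepsilon p_i$ for $1\le i\le m$, with $\varepsilon>0$ small. The field $b_i$ is smooth in $(\varepsilon,x)$ near $\varepsilon=0$. By (1) and (2), it equals $I+\varepsilon\operatorname{Hess}p_i+O(\varepsilon^2)$. So it is invertible, and as $\varepsilon\to0$ the coefficients of
$$D_\varepsilon Z=\big(\varepsilon^{-1}\operatorname{div}(Z-b_i^{-1}Z)\big)_{1\le i\le m}$$
converge in $C^\infty$ to those of $D_0$.

For small $\varepsilon$, the symbol of $D_\varepsilon$ is injective, by compactness of the unit sphere bundle. Moreover $D_\varepsilon^*D_\varepsilon:C^{2,\alpha}\to C^{0,\alpha}$ is close in operator norm to $D_0^*D_0$, which is invertible by (E1). So $D_\varepsilon$ is strongly injective. Since $b_0=I$, the components of $D_\varepsilon$ are constant linear combinations of those of $D$. Hence $D$ is strongly injective too. ∎

## 5. Proof of the theorem

Take $\psi_i$ and $b_i$ from Lemma 4, and let $S_i=T_{\psi_i}$. Write the given diffeomorphism as $F=\exp Y$, with $Y$ a small smooth vector field.

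**The equation.** The unknown is $U=(X_1,\dots,X_m,\gamma_0,\dots,\gamma_m)$, where the $X_i$ are vector fields and the $\gamma_i$ are one-forms. Set $X_0=0$, $X_{m+1}=Y$ and $\theta_i=\theta_{\psi_i}(X_i,X_{i+1})$. We solve
$$P_i(U,Y):=(1+\delta d)\,\theta_i+d\delta\gamma_i=0,\qquad 0\le i\le m.\tag{3}$$
By Lemma 3(b), $P$ is quasilinear of order two, rather than three. By Lemma 3(c), $P(0,0)=0$, and the linearization in $U$ is
$$(LU)_i=(1+\delta d)\,b_i(X_{i+1}-X_i)+d\delta\gamma_i,\qquad\text{where now }X_0=X_{m+1}=0 .$$
For one-forms $w=(w_0,\dots,w_m)$, put $Z_i=b_i(1+\delta d)w_i$. Since the $b_i$ are symmetric,
$$L^*w=\big((Z_{i-1}-Z_i)_{1\le i\le m},\ (d\delta w_i)_{0\le i\le m}\big).$$

**$L^*$ is injective.** Suppose $L^*w=0$. Then all the $Z_i$ equal a single field $Z$. Also $\|\delta w_i\|^2=\langle d\delta w_i,w_i\rangle_{L^2}=0$. Hence
$$\delta(b_i^{-1}Z)=\delta(1+\delta d)w_i=\delta w_i=0\quad\text{for all }i,$$
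that is, $DZ=0$. Lemma 4 gives $Z=0$. So $(1+\delta d)w_i=0$, and $w=0$.

**The symbol of $L^*$ is injective.** At a unit covector $\xi$, the symbols of $d\delta$ and $\delta d$ are the orthogonal projections onto $\mathbb R\xi$ and $\xi^\perp$. Suppose the symbol of $L^*$ kills $w$. Then every $w_i$ is orthogonal to $\xi$, and all the $b_iw_i$ equal a single vector $z$. So $\langle b_i^{-1}z,\xi\rangle=0$ for all $i$, which says that the symbol of $D$ kills $z$. Lemma 4 gives $z=0$, and so $w=0$.

**Conclusion.** By Lemma 1, there is $\eta>0$ such that (3) has a smooth solution whenever $Y$ is smooth and $\|Y\|_{C^{2,\alpha}}<\eta$. After shrinking $\eta$, all the $X_i$ are small enough for Lemma 3(a). The corresponding maps $F=\exp Y$ form an open neighborhood $\mathcal O$ of the identity in $\mathrm{Diff}_0(M)$.

Applying $d$ to (3) gives $(1+d\delta)\,d\theta_i=0$, so $d\theta_i=0$. Equation (3) then reads $\theta_i=-d\delta\gamma_i$, so $\theta_i$ is exact. By Lemma 3(a),
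$$\exp X_{i+1}=S_i^{-1}\circ T_i\circ\exp X_i,\qquad 0\le i\le m,$$
with each $T_i$ an optimal diffeomorphism. Since $\exp X_0=S_0=\mathrm{id}$ and $\exp X_{m+1}=F$, we obtain
$$F=S_m^{-1}\circ T_m\circ\dots\circ S_1^{-1}\circ T_1\circ T_0 .$$
Each $S_i^{-1}$ is an optimal diffeomorphism by Lemma 2. There are $2m+1=8N-1$ factors. ∎

## 6. Two remarks

**Small factors.** The constant $R$ may be taken as small as we like. So, after shrinking $\mathcal O$, all the factors lie in any prescribed $C^1$-neighborhood of the identity. Their displacement interpolations are then smooth paths of diffeomorphisms, as required for the controllability and holonomy corollaries in [1].

**Linear growth is necessary.** Suppose that every diffeomorphism near the identity is a composition $T_{\phi_r}\circ\dots\circ T_{\phi_1}$ with smooth potentials. Then $r\ge n$.

To see this, fix $x_0$ and put $x_i=T_{\phi_i}(x_{i-1})$. The $k$-jet of the composition at $x_0$ is a smooth function of the $(k+1)$-jets of the $\phi_i$ at the points $x_{i-1}$. Each base point is determined by the preceding jet, so these data form a manifold of dimension $r\binom{n+k+1}{n}$. The $k$-jets at $x_0$ of diffeomorphisms near the identity fill an open subset of a manifold of dimension $n\binom{n+k}{n}$. Sard's theorem gives $r\binom{n+k+1}{n}\ge n\binom{n+k}{n}$, and letting $k\to\infty$ gives $r\ge n$.

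By Whitney's immersion theorem we may take $N\le2n$. So the least number of smooth factors that suffices near the identity lies between $n$ and $16n-1$.
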